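\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title[A simpler disproof of Montgomery's conjecture]{A simpler disproof of
Montgomery's conjecture on dynamic colourings of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper colouring of a graph $G$ is \emph{dynamic} if each vertex of degree
at least two has neighbours of two different colours, and $\chi_2(G)$ denotes
the fewest colours in such a colouring. Bowler, Erde, Lehner, Merker, Pitz and
Stavropoulos refuted a conjecture of Montgomery by finding regular graphs with
$\chi(G)=n$ and $\chi_2(G)=2n$ for all $n\geq 2$.

We give a simpler proof that their construction works. One application of the
pigeonhole principle, to an arbitrary labelling of the vertices, yields this
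theorem together with their results on $r$-dynamic colourings and on total
dominating sets.
\end{abstract}

\maketitle

\section{Introduction}
All graphs here are finite and simple, and $[q]=\{1,\dots,q\}$. A proper
colouring $c$ of a graph $G$ is \emph{$r$-dynamic} if
$|c(N(v))|\geq\min\{r,d(v)\}$ for every vertex $v$. We write $\chi_r(G)$ for the
fewest colours in such a colouring, so that $\chi_1(G)=\chi(G)$. A survey of
these parameters can be found in \cite{CFLX22}.

No function of $\chi$ bounds $\chi_2$ on all graphs, but Montgomery \cite{M01}
expected regularity to keep the two close together.

\begin{conj}[Montgomery]\label{c:mont}
Every regular graph $G$ satisfies $\chi_2(G)\leq\chi(G)+2$.
\end{conj}

For $d$-regular graphs, Alishahi \cite{A11} proved the bounds
$\chi_2(G)\leq 2\chi(G)$ and $\chi_2(G)\leq\chi(G)+O(\log d)$. In \cite{A12} he
presented regular graphs of each chromatic number $n\geq2$ with $\chi_2(G)>n$.
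These examples, for which he thanks Hajiabolhassan, arise by attaching new
vertices to subsets of the colour classes of a uniquely colourable graph.
Bowler, Erde, Lehner, Merker, Pitz and Stavropoulos \cite{BELMPS17} then showed
that the bound $2\chi(G)$ is attained, so Conjecture~\ref{c:mont} fails for
every chromatic number from three upwards.

\begin{theorem}[\cite{BELMPS17}]\label{t:main1}
Given $n\geq2$, some regular graph $G$ has $\chi(G)=n$ and $\chi_2(G)=2n$.
\end{theorem}

Jahanbekam, Kim, O and West \cite{JKSW16} obtained the more general bound
$\chi_r(G)\leq r\chi(G)$ for regular graphs whose degree is large in terms of
$r$. This too is attained.

\begin{theorem}[\cite{BELMPS17}]\label{t:main2}
Given $r,n,\delta\geq2$, some regular graph $G$ of degree greater than $\delta$
has $\chi(G)=n$ and $\chi_r(G)=rn$.
\end{theorem}

A set $D$ of vertices is \emph{total dominating} if it meets the neighbourhood
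of every vertex. Let $\gamma(G)$ be the least value of $\chi(G[D])$ over these
sets. Payan showed that $\gamma$ is unbounded on regular graphs (see the account
in \cite{BELMPS17}), and in fact it can be as large as $\chi$.

\begin{theorem}[\cite{BELMPS17}]\label{t:main3}
Given $n\geq2$, some regular graph $G$ has $\chi(G)=\gamma(G)=n$.
\end{theorem}

This note gives a simpler, self-contained proof of all three theorems. The
construction, its degree count and the colouring for the upper bound are those
of \cite{BELMPS17}, up to the choice of one parameter. Our contribution is the
argument for the lower bounds.

The graph is built from many complete $n$-partite graphs. The proof in
\cite{BELMPS17} supposes that $rn-1$ colours suffice. A first count selects in
each of these graphs a part with too few colours, and a second count, over the
possible parts and colour sets, makes $n$ of the selections agree. Another
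two-step argument deals with $\gamma$. We omit the selection altogether and just
take $n$ of the graphs whose corresponding parts carry the same sets of colours.
Each of their parts then carries exactly the colours of some neighbourhood, and
the lower bound holds for the same reason that $\chi_2(K_{2,2})\geq4$. This step
(Lemma~\ref{l:key}) involves neither $r$ nor properness, so it serves for
$\chi$, $\chi_r$ and $\gamma$ at once. The earlier proof is already short, so
the saving is mainly in the number of arguments needed; the price is a larger
graph.

\section{Construction of the graphs}
Fix integers $q\geq n\geq2$, where $q$ will be an upper bound on the number of
colours. Put $m:=n2^{qn}$, and let $t$ be the number of $n$-element subsets of
$[m]$ that contain a given element. Note that $t\geq m-1>q$.

Arrange disjoint sets of $t$ vertices, called \emph{cells}, in an array with $n$
rows and $m$ columns. Join two vertices if they lie in different cells of the
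same column. Then, for each set of $n$ cells in a common row, add an
\emph{apex}: a new vertex adjacent to exactly the vertices of these cells. Let
$G$ be the resulting graph.

\begin{lemma}\label{l:reg}
Every vertex of $G$ has degree $nt$.
\end{lemma}
\begin{proof}
The neighbourhood of an apex consists of $n$ cells. That of any other vertex
consists of $n-1$ cells and $t$ apexes.
\end{proof}

\begin{lemma}\label{l:key}
For every map $c\colon V(G)\to[q]$ there is a column in which each cell $Y$
satisfies $c(Y)=c(N(s_Y))$ for some apex $s_Y$.
\end{lemma}
\begin{proof}
Label a column with cells $Y_1,\dots,Y_n$, listed by row, by the sequence
$(c(Y_1),\dots,c(Y_n))$. There are at most $2^{qn}=m/n$ labels, so some $n$
columns share a label $(C_1,\dots,C_n)$. The apex $s$ of their cells in row $i$
has $c(N(s))=C_i$, so any one of these columns will do.
\end{proof}

\begin{lemma}\label{l:chi}
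If $1\leq r\leq q/n$, then $\chi_r(G)=rn$. In particular, $\chi(G)=n$.
\end{lemma}
\begin{proof}
Reserve $r$ colours for each row, use all $r$ of them on each of its cells, and
give the apexes of that row a colour reserved for another row. This colouring is
proper, and it is $r$-dynamic because every neighbourhood contains a cell. Thus
$\chi_r(G)\leq rn\leq q$.

We may therefore apply Lemma~\ref{l:key} to an optimal $r$-dynamic colouring.
Every neighbourhood carries at least $r$ colours, and hence so does every cell
of some column. These $n$ cells are completely joined to one another, so
together they carry at least $rn$ colours.
\end{proof}

With $q=\max\{rn,\delta\}$, Lemmas~\ref{l:reg} and~\ref{l:chi} give
Theorem~\ref{t:main2}, and its case $r=2$ gives Theorem~\ref{t:main1}. The last
lemma completes the proof of Theorem~\ref{t:main3}.

\begin{lemma}
Every total dominating set $D$ of $G$ has $\chi(G[D])=n$.
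\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:key} to the map that is $1$ on $D$ and $2$ elsewhere. Since
$D$ meets every neighbourhood, it meets every cell of some column. So $G[D]$
contains $K_n$, while $\chi(G[D])\leq\chi(G)=n$.
\end{proof}

\end{document}
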